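\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

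\begin{document}

\title[Toroidal Lie algebras and double affine braid groups]
{Toroidal Lie algebras and the residual nilpotence of pure double affine
braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra we prove that the pure double affine braid
group acts faithfully, by wall-crossing, on a polynomial ring built from
the toroidal Lie algebra. In fact one explicit linear function has
trivial stabilizer. It follows that the group is residually torsion-free
nilpotent. This includes the exceptional types, where the description of
the group by configurations of points is not available.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FJW1, FJW2} Frenkel, Jing and Wang showed that the wreath
products of a finite subgroup of $SU_2$ produce more than the affine Lie
algebra attached to it by McKay. They produce the toroidal Lie algebra
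and its quantum deformation. The symmetries of these algebras are now
known to be governed by the double affine braid group \cite{Mi, La}.
This group is the orbifold fundamental group $B$ of the quotient of
$$
M=\{z\in\fh \mid \alpha(z)\notin \Z+i\Z \text{ for all roots }\alpha\}
$$
by the group $W\ltimes(Q^\vee\oplus iQ^\vee)$, where $\fh$, $W$ and
$Q^\vee$ are the Cartan subalgebra, Weyl group and coroot lattice. (The
group of \cite{vdL, Ch} is a central extension of $B$ by $\Z$.) We call
$P=\pi_1(M)$ the pure double affine braid group. It is the part of $B$
that the root system does not see.

Our purpose is to show that the toroidal Lie algebra sees all of $P$. A
point of $M$ assigns a nonzero complex number to each toroidal root. We
take one variable for each root vector and each real lift of the
argument of that number. As the point moves, root vectors are reordered
by their arguments, and this makes $P$ act on the polynomial ring in
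these variables. We prove, in every Lie type, that this action is
faithful (Theorem \ref{T:faithful}). We deduce that $P$ is residually
torsion-free nilpotent (Theorem \ref{T:nilpotent}). Hence $P$ is
bi-orderable, and invariants of finite type separate the elements of $B$.

Residual torsion-free nilpotence is due to Falk and Randell \cite{FR} for
pure braid groups. Marin \cite{Ma} obtained it for pure Artin groups of
spherical type from their linear representations. In type $A$ the group
$B$ is closely related to the braid group of a torus, and our conclusions
about $P$ and $B$ go back to the work of Gonz\'alez-Meneses and Paris
\cite{GP}. Ion and Roller \cite{IR} have recently settled the basic
structural questions for double affine braid groups of types $A$ and $C$,
again by means of configuration spaces. Our argument is uniform, and it
covers the types $E_6$, $E_7$, $E_8$ that McKay attaches to the binary
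polyhedral groups.

The action that we use is the wall-crossing of Kontsevich and Soibelman
\cite{KS}, or the isomonodromy of Bridgeland and Toledano Laredo
\cite{BT}, with arguments taken in $\R$ instead of the circle. In finite
type it is a classical counterpart of the braid action on the bosonic
extension of a quantum group, whose faithfulness was proved by Kashiwara,
Kim, Oh and Park \cite{KKOP}.

The proof measures a function by its dependence on the variables of
highest argument. The idea of looking at the extreme layer comes from
Brav and Thomas \cite{BrT}, and the polytopes that appear are modelled on
those of \cite{BKT}. We obtain a convex height function on an analogue of
the Deligne complex \cite{CD}, and study it by Morse theory in the manner
of \cite{BB}. Heights also underlie the recently announced proof of the
$K(\pi,1)$ conjecture for Artin groups \cite{O}; we use no result from
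that work. The main difficulty here is that the local groups are affine
braid groups, in which two positive elements need not have a common
multiple. We show that such a failure forces the height to be
nonincreasing in a whole cone of directions, and that this is enough.

We do not prove that $B$ acts faithfully on the quantum toroidal algebra
itself. The relation of that question to our result is explained at the
end of the paper.

The plan is as follows. Sect.~\ref{S:stokes} constructs the action of
$P$. Sect.~\ref{S:cells} describes it near the real walls and defines the
height. Sect.~\ref{S:local} is the local study of the height, and
Sect.~\ref{S:global} shows that its sublevel sets are connected. The main
theorems are proved in Sect.~\ref{S:main}.

\section{Toroidal Lie algebras and Stokes data}\label{S:stokes}

\subsection{The toroidal Lie algebra $\ft$}
Let $\fg$ be a complex simple Lie algebra of rank $n$, with Cartan
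subalgebra $\fh$, root system $\Delta$ and root lattice $Q$. Let
$V\subset\fh$ be the real span of the coroots, and put $\Lambda=\Z+i\Z$.
The toroidal Lie algebra $\ft$ is the universal central extension of
$\fg\otimes\C[\Lambda]$ \cite{MRY}. It is graded by $Q\oplus\Lambda$. Its
roots are the nonzero weights $(\alpha,\lambda)$ with
$\alpha\in\Delta\cup\{0\}$, and its root spaces are finite dimensional. A
root $\g$ is \emph{real} if $\alpha\ne0$. Its root space is then a line
$\C e_\g$.

For a weight $\om=(\beta,\lambda)$ and $z\in\fh$ we write
$$
\om(z)=\beta(z),\qquad Z_z(\om)=\beta(z)+\lambda .
$$
Thus $M$ is the set of $z$ for which $Z_z$ vanishes on no root. For a real
root $\g=(\alpha,\lambda)$ put $\g^\vee=\alpha^\vee$,
$s_\g z=z-\g(z)\g^\vee$ and $s_\g\om=\om-\om(\g^\vee)\g$. Two real roots
are \emph{parallel} or \emph{orthogonal} if their components in $\Delta$
are.

The vectors $e_{\pm\g}$ generate a copy of $\mathfrak{sl}_2$ that acts
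locally finitely on $U(\ft)$. So for any graded submodule $N$,
\begin{equation}\label{E:sl2}
N_\om=(\ad e_\g)^mN_{s_\g\om}\qquad\text{if } m=\om(\g^\vee)>0 .
\end{equation}

\subsection{Admissible words}
Let $z\in M$. A \emph{letter} at $z$ is a vector in a root space $\ft_\g$
together with a \emph{phase} $\theta\in\R$ such that
$Z_z(\g)\in\R_{>0}e^{i\theta}$. A word with phases
$\theta_1,\dots,\theta_l$ is \emph{admissible} if $\theta_k-\theta_j<\pi$
for all $j<k$. It is \emph{ordered} if $\theta_1\ge\dots\ge\theta_l$.

If the phases of two letters $e,e'$ differ by less than $\pi$, we regard
$[e,e']$ as a letter whose phase lies between theirs. Let $S_z$ be the
span of the admissible words, taken to be linear in each letter, modulo
the relations
$$
w\,e\,e'\,w'-w\,e'e\,w'=w\,[e,e']\,w' .
$$
Here $wee'w'$ is admissible and the phases of $e,e'$ differ by less than
$\pi$; the other two words are then admissible as well.

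Fix bases of the root spaces, and order the basic letters of equal phase
arbitrarily. The ordered monomials in the basic letters form a basis of
$S_z$. Indeed, the usual proof of the Poincar\'e--Birkhoff--Witt theorem
by the diamond lemma \cite{Be} applies. An ambiguity involves three
letters whose phases lie in an interval of length less than $\pi$, and it
is resolved by the Jacobi identity.

Declare the letters to be primitive, so that $S_z$ is a coalgebra. Let
$R_z$ be the algebra of linear functionals on $S_z$ that vanish on all but
finitely many basis monomials. It is the polynomial ring in the
functionals $s_{e,\theta}$ dual to the basic letters. We call its complex
points \emph{Stokes data}.

\subsection{Parallel transport}
When $z$ moves in $M$ we let the phases of letters vary continuously.

\begin{proposition}\label{P:transport}
The coalgebras $S_z$ form a local system on $M$, in which a word is a
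flat section along any path on which it stays admissible. The algebras
$R_z$ form a local system dual to it.
\end{proposition}

\begin{proof}
Every point of $M$ has a convex neighbourhood $O$ such that
$|Z_{z'}(\g)/Z_z(\g)-1|<1/10$ for all $z,z'\in O$ and all roots $\g$.
Define $T_{z'z}:S_z\to S_{z'}$ by sending each basis monomial to the same
word at $z'$.

Call a word almost ordered if $\theta_k-\theta_j<\pi/2$ for $j<k$. The
reordering of such a word at $z$ involves only almost ordered words, and
each relation used is also valid at $z'$. So $T_{z'z}$ sends every almost
ordered word to itself. An ordered word at $z$ is almost ordered at $z'$,
and therefore $T_{z''z'}T_{z'z}=T_{z''z}$. This defines the local system.
The same argument applies to any given admissible word once $z'$ is close
enough to $z$.

It remains to see that transport preserves finiteness of support. If the
arguments of $a,b\in\C$ differ by at most $\pi/2$, then
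$|a+b|^2\ge|a|^2+|b|^2$. Hence the reordering of an almost ordered word
does not decrease the sum of $|Z_z(\g)|^2$ over its letters. If a given
monomial occurs in the result, the word therefore has boundedly many
letters, with roots in a finite set. Their phases are bounded too, since
each bracket changes a phase by less than $\pi/2$.
\end{proof}

In particular $P=\pi_1(M,z_0)$ acts on $R_{z_0}$ by algebra
automorphisms. A nonconstant element $u\in R_{z_0}$ extends to a flat
section on the universal cover $\widetilde M$, again denoted by $u$.

For $\sigma\in\widetilde M$ let $\varphi(\sigma)$ be the largest phase
that occurs in a basis monomial on which $u_\sigma$ is nonzero.
Reordering never lowers the phase of the first letter. Therefore
\begin{equation}\label{E:first}
u_\sigma(w)=0\quad\text{if $w$ is admissible and starts with a phase }
>\varphi(\sigma).
\end{equation}
Phases vary uniformly near any point, so it follows that $\varphi$ is
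upper semicontinuous. We fix $u$ from now until the end of
Sect.~\ref{S:global}.

\section{Cells, walls and the height function}\label{S:cells}

\subsection{Low cells}
Write $z=y+ix$ with $x,y\in V$, and put $\ell_x(\om)=\Im Z_z(\om)$. The
hyperplanes $\alpha(x)\in\Z$ cut $V$ into open simplices $\tau$ of all
dimensions. Let $\Phi_\tau$ be the set of real roots $\g$ with
$\ell_x(\g)=0$ on $\tau$, and let $\Delta_\tau\subset\Delta$ be the set
of their finite parts. The hyperplanes $\Re Z_z(\g)=0$,
$\g\in\Phi_\tau$, form the affine Weyl arrangement of $\Delta_\tau$ in
the variable $y$. Then $M$ is the disjoint union of the convex sets
$C+i\tau$, where $C$ runs over the alcoves of this arrangement.

A \emph{cell} $c$ over $\tau$ is a lift of such a set to $\widetilde M$.
A root $\g\in\Phi_\tau$ is \emph{positive} at $c$ if $Z_z(\g)>0$ on $c$.
It is \emph{simple} if, in addition, it defines a wall of $C$.

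On a cell the integer $\lfloor\theta/\pi\rfloor$ is constant for each
letter. The words along which these integers weakly decrease are
admissible on the whole cell, and they span $S_z$. So we may identify the
spaces $S_z$ along $c$. The letters with phase in $[0,\pi)$ span a Lie
algebra
$$
\fp_c=\fb_\tau\oplus\fn_c ,
$$
where $\fb_\tau$ is the part with $\ell_x>0$ and $\fn_c$ is the part with
phase $0$. Let $S^-_c$ be the span of the words with only negative
phases.

We call $c$ \emph{low} if $\varphi<\pi$ at one point of $c$, and hence at
all of them. In that case $u$ is determined by its values on
$U(\fp_c)S_c^-$. We define
\begin{align*}
\fa_c&=\{X\in\fp_c\mid u(X\,U(\fp_c)S_c^-)=0\},\\
\Pi_c&=\{\om\mid u(U(\fp_c)_\om\,U(\fn_c)S_c^-)\ne0\}.
\end{align*}
The space $\fa_c$ is a Lie subalgebra. The set $\Pi_c$ is finite, because
$u$ has finite support and $U(\fn_c)$ has only finitely many weights with
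bounded $Z_z$. The \emph{height} of a point of $c$ is
$$
F=\max\{\ell_x(\om)\mid u(U(\fp_c)_\om S_c^-)\ne0\}\ \ge0 .
$$

Let $\operatorname{St}\tau$ be the open star of $\tau$. The convex set
$C+i\operatorname{St}\tau$ lies in $M$. Its lift containing $c$ is the
\emph{chart} of $c$. For $\xi\in V$, the cell \emph{above} $c$ in the
direction $\xi$ is the one entered when $x$ is replaced by
$x+\epsilon\xi$ with $\epsilon>0$ small.

\begin{lemma}\label{L:above}
Let $c'$ be the cell above $c$ in the direction $\xi$. Let $\fq$ be the
span of the $e_\beta$ such that $\beta\in\Phi_\tau$ is negative at $c$
and $\beta(\xi)>0$.
\begin{enumerate}
\item[(a)] The cell $c$ is low if and only if $c'$ is low and
$\fq\subset\fa_{c'}$.
\item[(b)] If $c$ is low, then $F=\max_{\om\in\Pi_c}\ell_x(\om)$ on the
whole chart of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\fn_c=\fn^+\oplus\fn^0\oplus\fn^-$ according to the sign of the
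weight on $\xi$. Among the letters of phase $\pi$ at $c$, exactly those in
$\fq$ acquire a phase less than $\pi$ at $c'$. Hence
$$
U(\fp_{c'})=U(\fq)U(\fb_\tau)U(\fn^+)U(\fn^0),\qquad
S^-_{c'}=U(\fn^-)S^-_c .
$$
Words written in this order are admissible on both cells.

(a) Suppose that $c$ is low. Then $c'$ is low by semicontinuity. The
space $\fq\,U(\fp_{c'})S^-_{c'}$ is spanned by words that start at $c$
with phase $\pi$, so $\fq\subset\fa_{c'}$. For the converse, order the
letters of phase $\pi$ at $c$ so that those outside $\fq$ come first. A
monomial starting with a phase $\ge\pi$ at $c$ then starts at $c'$ either
with a phase $\ge\pi$ or with a letter of $\fq$.

(b) Take a point of $c'$ with imaginary part $x'=x+\xi$. The weights in
the definition of $F$ at this point are the weights $\om'$ of the elements
$A'\in U(\fb_\tau)U(\fn^+)U(\fn^0)$ with $u(A'U(\fn^-)S_c^-)\ne0$. They
lie in $\Pi_c$.

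Conversely, let $u(AB)\neq0$ with $A\in U(\fp_c)_\om$ and
$B\in U(\fn_c)S^-_c$. Write $A$ as a sum of products $A_1A_2$ with
$A_1\in U(\fb_\tau)U(\fn^+)$ and $A_2\in U(\fn^0\oplus\fn^-)$, and then
reorder $A_2B$. This gives a weight $\om'$ as above with
$\ell_{x'}(\om')\ge\ell_{x'}(\om)$.
\end{proof}

\subsection{Crossing a wall}
Let $\g$ be simple at $c$. Near a generic point of the hyperplane
$Z_z(\g)=0$ no other hyperplane is removed. So there are two ways to pass
to the adjacent alcove: through $\Im Z_z(\g)>0$ or through
$\Im Z_z(\g)<0$. We call the first a \emph{descent} and denote its result
by $c\dn\g$. We call the second an \emph{ascent}. Both are \emph{moves},
and the reverse of a descent is an ascent.

The cells $c$ and $c\dn\g$ have the same cell above them in every
direction $\xi$ with $\g(\xi)>0$. If $\g(\xi)=0$, the two cells above them
differ by a descent across the same wall.

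Let $c_1=c\dn\g$, and let $\fp'$ be the sum of the root spaces of $\fp_c$
other than $\C e_\g$. This subalgebra is stable under $\ad e_{\pm\g}$, and
$$
U(\fp_c)=\C[e_\g]U(\fp'),\quad U(\fp_{c_1})=U(\fp')\C[e_{-\g}],\quad
S^-_c=\C[e_{-\g}]S^-_{c_1}.
$$
During the descent the phase of $e_\g$ goes from $0$ to $\pi$, and that
of $e_{-\g}$ goes from $-\pi$ to $0$. Consider a word
$$
\cdots\,A_1\,e_\g^a\,A_0\,e_{-\g}^b\,A_{-1}\cdots ,
$$
where $A_k$ has phases in $[k\pi,(k+1)\pi)$ and no letter $e_{\pm\g}$. It
stays admissible if we go round the hyperplane on a small enough half
circle. So $u$ takes the same value on it at $c$ and at $c_1$. This
proves the following lemma.

\begin{lemma}\label{L:move}
An ascent of a low cell is low. If $c$ is low, then $c\dn\g$ is low if and
only if $e_\g\in\fa_c$. In that case $\fa_{c\dn\g}\supset\fa_c\cap\fp'$.
\end{lemma}

From now on all moves are between low cells. Two consecutive moves across
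orthogonal walls can be interchanged, and the new intermediate cell is
again low. For an ascent followed by a descent this is the last assertion
of the lemma. In the other cases the new cell is an ascent of one of the
two ends.

\subsection{The complex $\D$}
A \emph{class} over $\tau$ is an equivalence class of low cells over
$\tau$ under moves.

\begin{lemma}\label{L:face}
Let $c'$ be a low cell over $\tau'$, and let $\tau$ be a face of $\tau'$.
Then $c'$ lies above some low cell over $\tau$. The class of that cell
depends only on the class of $c'$.
\end{lemma}

\begin{proof}
Let $C'$ be the alcove of $c'$, and let $\xi$ point from $\tau$ into
$\tau'$. The cells over $\tau$ below $c'$ correspond to the
$\Phi_\tau$-alcoves $C\subset C'$. Adjacent ones differ by a move. By
Lemma \ref{L:above}(a), the cell of $C$ is low if and only if the
corresponding space $\fq(C)$ lies in $\fa_{c'}$.

Let $\beta\in\Phi_\tau$ with $\beta(\xi)>0$. At a fixed point of $c'$, the
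phase of $\beta+(0,k)$ tends to $\pi$ as $k\to-\infty$. By
\eqref{E:first}, its root vector lies in $\fa_{c'}$ for $k\ll0$.

Translation by $T\xi$, $T>0$, preserves $C'$ and shrinks $\fq(C)$. It
therefore keeps low alcoves low. For $T$ large it carries any compact
subset of $C'$ into low alcoves. This gives existence. It also connects
any two low alcoves, by two rays in the direction $\xi$ and a distant
segment.

Finally, suppose that $c'$ and $c'_1$ differ by a move. Translate a
generic point of their common wall by $T\xi$ with $T$ large. The alcoves
on its two sides give low cells below $c'$ and $c'_1$ that differ by the
same move.
\end{proof}

Let $\D$ be the set of pairs $(x,\Omega)$, where $x\in\tau$ and $\Omega$
is a class over $\tau$. By Lemma \ref{L:face}, it is a complex of
simplices with open faces $\tau\times\{\Omega\}$. All paths in $\D$ are
understood to be piecewise linear.

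The chart of a low cell $c$ over $\tau$ defines a copy of
$\operatorname{St}\tau$ in $\D$, which we also call its chart. The charts
of $c$ and $c\dn\g$ agree where $\ell_x(\g)\ge0$. Every short segment
issuing from $(x,\Omega)$ lies in the chart of some $c\in\Omega$.

By Lemma \ref{L:above}(b), the height $F$ is a well defined function on
$\D$. It is convex and piecewise linear on every chart and on every closed
face. Two points that are joined in $\{\varphi<\pi\}\subset\widetilde M$
give points in the same component of $\D$.

\section{The height function near a point}\label{S:local}

\subsection{A reflection inequality}
Fix $p=(x,\Omega)\in\D$ over $\tau$, and put $t=F(p)$. For $c\in\Omega$
let
$$
\Pi_c^t=\{\om\in\Pi_c\mid\ell_x(\om)=t\},\qquad
d_c(\xi)=\max_{\om\in\Pi^t_c}\om(\xi).
$$
In the chart of $c$ we have $F(x+\xi)=t+d_c(\xi)$ for small $\xi$. Hence
$d_c=d_{c\dn\g}$ on the half space $\g\ge0$, which we call \emph{shared}.

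Let $V_0$ be the space of those $\xi$ that are annihilated by
$\Delta_\tau$ and satisfy $d_c(\xi)=d_c(-\xi)=0$. It does not depend on
$c$. Each $d_c$ is a convex function on $\overline V=V/V_0$. We call
$\dim\overline V$ the \emph{rank} of $p$, and we put
$$
K_c=\{\xi\in\overline V\mid d_c(\xi)\le0\}.
$$

\begin{lemma}\label{L:reflect}
Let $\g$ be simple at $c$. Suppose that
$u(e_\g U(\fp_c)_\om S_c^-)=0$ whenever $\ell_x(\om)=t$; this holds in
particular if $e_\g\in\fa_c$. Then
$$
d_c(s_\g\xi)\le d_c(\xi)\qquad\text{whenever }\g(\xi)\le0 .
$$
\end{lemma}

\begin{proof}
Let $\om\in\Pi^t_c$ and $m=\om(\g^\vee)$. If $m\le0$, then
$\om(s_\g\xi)\le\om(\xi)$. If $m>0$, it suffices to show that
$s_\g\om\in\Pi^t_c$.

Choose $A\in U(\fp_c)_\om$ and $B\in U(\fn_c)S^-_c$ with $u(AB)\ne0$. By
the hypothesis we may take $A\in U(\fp')$. By \eqref{E:sl2} we have
$A=(\ad e_\g)^mA'$ with $A'$ of weight $s_\g\om$. Then
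$u(AB)=\pm u(A'e_\g^mB)$, so $s_\g\om\in\Pi_c^t$.
\end{proof}

\subsection{Common descents}
Fix $c\in\Omega$ with alcove $C$. Let $\Psi\subset\Phi_\tau$ consist of
all roots whose finite parts lie in a given subspace. Let $\W(\Psi)$ be
the set of $\Psi$-alcoves $C'$ such that $e_\beta\in\fa_c$ for every
positive $\beta\in\Psi$ that separates $C'$ from $C$. We order this set by
inclusion of the sets of separating roots.

Let $\Phi'\subset\Phi_\tau$ be the part coming from the components of
$\Delta_\tau$ of rank at least two. Take $C'\in\W(\Phi')$. By Lemma
\ref{L:move}, the descents along a minimal gallery from $C$ to $C'$ pass
through low cells. The last cell does not depend on the gallery. Indeed,
all the cells met have the same cell above them in the direction $y-y'$,
for generic $y\in C$ and $y'\in C'$. We call such a sequence of descents a
\emph{step} down. If $C'\le C''$ in $\W(\Phi')$, then Lemma \ref{L:move}
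shows that the passage from $C'$ to $C''$ is again a step down.

Let $Y_c$ be the set of vectors $\eta$ in the span of the coroots of
$\Delta_\tau$ such that $e_\beta\in\fa_c$ for all positive
$\beta\in\Phi_\tau$ with $\beta(\eta)>0$. This span embeds in
$\overline V$.

\begin{lemma}\label{L:cone}
{\rm(a)} We have $Y_c\subset K_c$.

{\rm(b)} If $Y_c$ is contained in a line, then any two elements of
$\W(\Phi')$ have a common upper bound in $\W(\Phi')$.
\end{lemma}

\begin{proof}
(a) Let $\eta\in Y_c$, and suppose that $d_c(\eta)>0$. Split
$\fn_c=\fu\oplus\fn'$, where $\fu$ is the part on which the weight is
positive on $\eta$. Then $\fu\subset\fa_c$ and
$U(\fp_c)=U(\fu)U(\fb_\tau)U(\fn')$. So there are $A\in U(\fb_\tau)_\nu$
and $B\in U(\fn_c)S_c^-$ with
$$
u(AB)\ne0,\qquad \nu\in\Pi^t_c,\qquad \nu(\eta)>0 .
$$

On each component of $\Delta_\tau$, the vector $\eta$ is a positive
multiple of $\sum_{\alpha(\eta)>0}\alpha(\eta)\alpha^\vee$. Hence
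$\nu(\alpha^\vee)>0$ for some $\alpha\in\Delta_\tau$ with
$\alpha(\eta)>0$. Choose a positive $\beta\in\Phi_\tau$ with finite part
$\alpha$, so large that $\nu-\beta\notin\Pi_c$. The algebra $\fb_\tau$ is
stable under $\ad e_{\pm\beta}$, so $A=[e_\beta,A']$ with
$A'\in U(\fb_\tau)_{\nu-\beta}$. Then
$$
u(AB)=u(e_\beta A'B)-u(A'e_\beta B)=0,
$$
a contradiction.

(b) We first make two observations about any $\Psi$ as above.

\emph{If $\W(\Psi)$ is finite, it has a greatest element.} Suppose that
two walls of an alcove in $\W(\Psi)$ both lead upward in $\W(\Psi)$. Their
root vectors lie in $\fa_c$, and they generate all positive real root
vectors of the rank two system that they span. This system must be finite,
so the two alcoves have a common upper bound. Local confluence in a finite
poset with a least element gives a greatest element.

\emph{If $\W(\Psi)$ is infinite, there is a nonzero $\eta$ in the span of
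the coroots of $\Psi$ such that $e_\beta\in\fa_c$ for all positive
$\beta\in\Psi$ with $\beta(\eta)>0$.} Indeed, choose points $y_j$ of this
span in distinct alcoves of $\W(\Psi)$, and let $\eta$ be a limit of the
directions of $-y_j$.

We may therefore assume that $\W(\Phi')$ is infinite, and we obtain a
nonzero $\eta\in Y_c$. Let $\Psi=\{\beta\in\Phi'\mid\beta(\eta)=0\}$. If
$\W(\Psi)$ were infinite, with associated vector $\eta'$, then
$\eta+\epsilon\eta'$ would lie in $Y_c$ for small $\epsilon>0$, and $Y_c$
would not be contained in a line. So $\W(\Psi)$ has a greatest element
$C_0$.

We claim that no alcove of $\W(\Phi')$ is separated from $C$ by a positive
root $\g$ with $\g(\eta)<0$. Granting this, take $y\in C_0$ generic. For
large $T$ the alcove of $y-T\eta$ belongs to $\W(\Phi')$, and it dominates
any two given elements. This proves (b).

Suppose that the claim fails. Let $\g$ be the first such root crossed by a
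minimal gallery, and let $C_1$ be the alcove just before the crossing. We
show that $s_\g\eta\in Y_c$.

Let $\rho$ be positive at $c$ with $\rho(s_\g\eta)>0$. We have
$e_\rho\in\fa_c$ if $\rho(\eta)>0$, if $\rho=\g$, or if $\rho$ separates
$C$ from $C_1$. In the remaining case $s_\g\rho$ is positive on $C_1$ and
takes a positive value on $\eta$. By the choice of $\g$ it is positive on
$C$ too, so its root vector lies in $\fa_c$. Moreover
$$
\rho(s_\g\eta)=\rho(\eta)-\rho(\g^\vee)\g(\eta)>0\ge\rho(\eta),
$$
so $\rho(\g^\vee)>0$. Now \eqref{E:sl2} gives $e_\rho\in\fa_c$.

Since $Y_c$ lies in a line, we get $s_\g\eta=-\eta$, so
$Y_c=\R\g^\vee$. The component of $\g$ has rank at least two. Hence some
simple root $\beta$ at $c$ is neither parallel nor orthogonal to $\g$.
Change the sign of $\eta$ if necessary so that $\beta(\eta)<0$. Then
$e_\beta\in\fa_c$, because $-\eta\in Y_c$. The preceding computation,
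applied to $\beta$ and $C_1=C$, gives $s_\beta\eta\in Y_c$. This vector is
not on the line $\R\g^\vee$, a contradiction.
\end{proof}

\subsection{Lines of constant height}

\begin{lemma}\label{L:line}
Let $\g\in\Phi_\tau$, and suppose that $K_c\supset\R\g^\vee$.
\begin{enumerate}
\item[(a)] Let $c=c_0,c_1,\dots,c_k$ be a sequence of descents across
roots parallel to $\g$. Then $d_{c_k}\ge d_c$. If all these descents
cross the same wall, then $d_{c_j}=d_c$ for $j<k$.
\item[(b)] Suppose that $c_1=c\dn\g$ and $c_1\dn\beta$ are low, where
$\beta$ is neither parallel nor orthogonal to $\g$. Then $\dim K_c\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that all weights in $\Pi^t_c$ vanish on $\g^\vee$. So
$d_c$ is invariant under translation by $\R\g^\vee$.

(a) We show by induction that $d_{c_j}=d_{c_{j+1}}=d_c$ on the half space
$H_j$ shared by $c_j$ and $c_{j+1}$. This implies $d_{c_{j+1}}\ge d_c$
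everywhere, by convexity along the lines parallel to $\g^\vee$.

The assertion is clear if $j=0$ or $H_j=H_{j-1}$. Otherwise
$H_j=-H_{j-1}$, and for $\xi\in H_j$ Lemma \ref{L:reflect} gives
$$
d_c(\xi)\le d_{c_j}(\xi)\le d_{c_j}(s_\g\xi)=d_c(s_\g\xi)=d_c(\xi).
$$
Two successive descents across the same wall have opposite shared half
spaces. This gives the last assertion.

(b) For $A\in U(\fp')_\om$ let $\psi(A)$ be the functional
$B\mapsto u(AB)$ on $S_c^-$ if $\ell_x(\om)=t$, and zero otherwise. Then
$\psi$ vanishes on the weights with $\om(\g^\vee)\ne0$.

We also have $\psi([e_\g,A])=0$. Indeed $e_\g\in\fa_c$, and
$u(Ae_\g B)\ne0$ would put both $\om$ and $\om+\g$ in $\Pi^t_c$. It follows
that $\psi$ is invariant under the $\mathfrak{sl}_2$ of $\g$. Hence the
space
$$
\{X\in\fp'\mid\psi(XU(\fp'))=0\}
$$
is stable under $\ad e_{\pm\g}$. It contains $e_\beta$, since
$e_\beta\in\fa_{c_1}$. So it contains $(\ad e_\g)^ae_\rho$ for all
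$a\ge0$, where $\rho=s_\g\beta$.

The root $\rho$ is simple at $c$, and
$e_\rho e_\g^a\equiv\pm(\ad e_\g)^ae_\rho$ modulo $e_\g U(\fp_c)$. Thus
Lemma \ref{L:reflect} applies to $\rho$ at $c$. For a suitable sign it
gives $s_\rho(\pm\g^\vee)\in K_c$, and this vector is not proportional to
$\g^\vee$.
\end{proof}

\subsection{Connectedness of the nonincreasing directions}
Consider the pairs $(c,\xi)$ with $c\in\Omega$ and $0\ne\xi\in K_c$. Two
of them are \emph{linked} if one is obtained from the other by finitely
many operations of two kinds. The first moves $\xi$ along a segment in
$K_c\setminus\{0\}$. The second changes $c$ by a move whose shared half
space contains $\xi$.

\begin{proposition}\label{P:linked}
If $d_{c_0}$ takes a negative value for some $c_0\in\Omega$, then any two
pairs are linked.
\end{proposition}

\begin{proof}
Call $c$ \emph{large} if $d_c$ takes a negative value or $\dim K_c\ge2$.
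For such a cell $K_c\setminus\{0\}$ is nonempty and connected.

Consider a descent $c\dn\g$. By Lemma \ref{L:reflect}, folding
$\overline V$ onto the shared half space maps $K_c$ into
$K_c\cap K_{c\dn\g}$, and it does not increase $d_c$. So a descent of a
large cell is large, and the pairs of the two cells are linked. Likewise,
if $d_c$ takes a negative value, then so does $d_{c\dn\g}$.

\smallskip
\emph{Step 1. Every $c\in\Omega$ has a sequence of descents ending at a
large cell $b$ that is joined to $c_0$ through large cells.}

Take a sequence of moves from $c_0$ to $c$. Moves in different components
of $\Delta_\tau$ can be interchanged, so we may treat the components
separately.

Consider a component of type $A_1$, with a root $\g$, and perform its
moves first. Cancel any move that is followed by its reverse. Suppose that
an ascent is still followed by a descent, and let $h$ be the first cell
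where this happens. Both simple root vectors of the component lie in
$\fa_h$, so all its positive real root vectors do. By Lemma
\ref{L:cone}(a) we have $K_h\supset\R\g^\vee$.

The moves before $h$ are descents followed by ascents. Let $v$ be the cell
between these two runs. Then $d_v$ takes a negative value, and
$d_v\ge d_h$ by Lemma \ref{L:line}(a). So $d_h$ takes a negative value,
and by translation invariance it takes one on the hyperplane $\g=0$. This
hyperplane is shared by all moves of the component. Hence every cell
reached by these moves has a negative value. We may therefore take the
last of them as a new $c_0$, and discard this component.

In each remaining component of type $A_1$ the moves are descents followed
by ascents. Perform these descents at the beginning and these ascents at
the end. What is left in between is a sequence of steps up and down in
$\Phi'$, starting at a large cell.

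Suppose that a step up arrives at a cell $h$ that is not large, and that
it is followed by a step down. By Lemma \ref{L:cone}(a), $Y_h$ is
contained in a line. By Lemma \ref{L:cone}(b), the two steps can be
replaced by a step down followed by a step up. This decreases the number
of pairs consisting of a step up and a later step down. So after finitely
many replacements all such cells $h$ are large.

Let $b$ be the cell at which the final run of ascents begins. Every cell
up to $b$ is obtained by descents from a large cell, so it is large. This
proves Step 1.

\smallskip
If $c$ is large, then so are all cells between $c$ and $b$. Hence all
pairs with a large cell are linked to each other.

\smallskip
\emph{Step 2. Every pair $(c,\xi)$ is linked to a pair with a large cell.}

We use induction on the length of a sequence of descents from $c$ to a
large cell. We may assume that $c$ is not large, so that $K_c$ is a ray or
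a line. Let $\g$ be the root of the first descent. If $\g(\xi)\ge0$, we
pass to $(c\dn\g,\xi)$. Otherwise $s_\g\xi\in K_c$ by Lemma
\ref{L:reflect}, which forces $K_c=\R\g^\vee$.

By Lemma \ref{L:line}(a), descents parallel to $\g$ cannot lead from $c$
to a large cell. Let $\beta$ be the first root of the sequence that is not
parallel to $\g$, and suppose that it is crossed at the cell $c_k$, where
$k\ge1$.

If $\beta$ is orthogonal to $\g$, move this descent to the front. Then
$\beta(\xi)=0$, and we pass to $(c\dn\beta,\xi)$, to which the induction
hypothesis applies.

If $\beta$ is not orthogonal to $\g$, their component has rank at least
two. No alcove then has two distinct walls parallel to $\g$, so the first
$k$ descents all cross the same wall. By Lemma \ref{L:line}(a) we have
$K_{c_{k-1}}=\R\g^\vee$. This contradicts Lemma \ref{L:line}(b) at
$c_{k-1}$.
\end{proof}

\section{Sublevel sets of the height}\label{S:global}

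\subsection{Connectedness in $\D$}

\begin{lemma}\label{L:level}
If two points of $\{F<t\}\subset\D$ are joined by a path in $\{F\le t\}$,
then they are joined by a path in $\{F<t\}$.
\end{lemma}

\begin{proof}
For $p\in\{F\le t\}$, let $\kappa(p)$ be the set of components of
$\{F<t\}$ that contain an open segment ending at $p$. We claim that
$\kappa(p)$ has at most one element, and that $\kappa$ is constant near
$p$ on every segment in $\{F\le t\}$ issuing from $p$. The claim implies
that $\kappa$ is constant on every path in $\{F\le t\}$, which proves the
lemma.

The claim is clear if $F(p)<t$. For $p=(x,\Omega)$ with $F(p)=t$ we use
induction on the rank. Let $p'$ be the point $x+\epsilon\xi$ in the chart
of $c\in\Omega$, where $d_c(\xi)\le0$ and $\epsilon>0$ is small.

By Lemma \ref{L:face}, any short segment at $p'$ lies in the chart of some
cell of $\Omega$. The function $F$ is convex on that chart, so
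$\kappa(p')\subset\kappa(p)$. If no $d_c$ takes a negative value, both
sets are empty and we are done. Assume from now on that some $d_c$ takes a
negative value.

Let $\xi\notin V_0$. Then either $F(p')<t$, or $p'$ has smaller rank than
$p$, because its space $V_0$ contains $V_0+\R\xi$. So the claim holds at
$p'$. By Proposition \ref{P:linked}, any two points of this kind are
joined, for small $\epsilon$, by a path in $\{F\le t\}$ consisting of
points of the same kind. Hence they all have the same set $\kappa(p')$.
Taking $d_c(\xi)<0$, we see that this set has one element and equals
$\kappa(p)$.

Finally, if $\xi\in V_0$, then $p'$ lies in the charts of all cells of
$\Omega$. One of these charts meets $\{F<t\}$, so $\kappa(p')$ is
nonempty, and it equals $\kappa(p)$.
\end{proof}

\begin{theorem}\label{T:sublevel}
Any two points $p,q$ in the same component of $\D$ are joined by a path
on which $F\le\max(F(p),F(q))$.
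\end{theorem}

\begin{proof}
Let $m(E)$ be the minimum of $F$ on a closed face $E$. We first show that
the set of all $m(E)$ is well ordered.

On $E$ the function $F$ is the maximum of finitely many nonnegative affine
functions $\ell_x(\om)$. Their values at the vertices lie in
$\frac1D\Z_{\ge0}$, for an integer $D$ that depends only on $\Delta$. So a
face of dimension $k$ determines a finite subset of $\Z_{\ge0}^{k+1}$.
Given an infinite sequence of such subsets, Higman's lemma \cite{H}
provides two of them such that each element of the earlier one is
dominated by an element of the later one. The minimum for the earlier face
is then at most the minimum for the later face. So there is no infinite
strictly decreasing sequence of numbers $m(E)$.

The function $F$ is convex on closed faces. A path from $p$ to $q$ can
therefore be replaced by one on which the maximum of $F$ is no larger, and
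is equal to $F(p)$, $F(q)$ or some $m(E)$. Hence there is a least $t$ such
that $p$ and $q$ are joined in $\{F\le t\}$. By Lemma \ref{L:level}, $t$
cannot exceed both $F(p)$ and $F(q)$.
\end{proof}

\subsection{Lowering the top phase}

\begin{proposition}\label{P:phase}
Let $\theta\in\frac\pi2\Z$, and let $\sigma_0,\sigma_1\in\widetilde M$ be
points with $\varphi\le\theta$. If they are joined in
$\{\varphi<\theta+\pi\}$, then they are joined in
$\{\varphi<\theta+\pi/2\}$.
\end{proposition}

\begin{proof}
Multiplication by $i$ preserves $\Lambda$ and $M$. It induces an
automorphism of $\ft$ and shifts all phases by $\pi/2$. So we may assume
that $\theta=0$.

The height vanishes at a point of a low cell if and only if $\varphi\le0$
on the whole cell. By Theorem \ref{T:sublevel}, the images of $\sigma_0$
and $\sigma_1$ in $\D$ are joined in $\{F=0\}$. So their cells are joined
by a sequence of cells with $\varphi\le0$, in which two consecutive cells
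either lie one above the other or differ by a move. Only the moves need
attention.

Let $c_1=c\dn\g$ be such a move over $\tau$, and let $c'$ lie above both
cells in a generic direction $\xi$ with $\g(\xi)>0$. Start at a point
$y+ix$ of $c$. Replace $x$ by $x+\epsilon\xi$, move $y$ along a segment
into the alcove of $c_1$, and return to $x$. Apart from its ends this path
lies in $c'$, and $F$ is $O(\epsilon)$ on it.

Suppose that at some point of the path $u$ is nonzero on an ordered
monomial whose first letter has root $\beta$ and phase in $[\pi/2,\pi)$.
Then $0<\Im Z(\beta)\le F$. For small $\epsilon$ this forces
$\beta\in\Phi_\tau$ and $\beta(\xi)>0$. Since $\Re Z(\beta)\le0$ at this
point, $\beta$ is negative at $c$ or at $c_1$. By Lemma \ref{L:above}(a)
we get $e_\beta\in\fa_{c'}$, a contradiction. So $\varphi<\pi/2$ along the
path.
\end{proof}

\section{Faithfulness and residual nilpotence}\label{S:main}

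\subsection{A function with trivial stabilizer}
Choose the base point $z_0=y_0+ix_0$ with $x_0$ in a simplex $\tau$ of
dimension $n$. Let $\g_0,\dots,\g_n$ be real roots such that the functions
$x\mapsto\ell_x(\g_j)$ are the simple affine roots of $\tau$. By adding
elements $(0,k)$ with $k\in\Z$, we arrange that $Z_{z_0}(\g_j)$ has an
argument $\theta_j\in(0,\pi/2)$.

\begin{theorem}\label{T:faithful}
The linear function $u=\sum_{j=0}^ns_{e_{\g_j},\theta_j}\in R_{z_0}$ has
trivial stabilizer in $P$. In particular $P$ acts faithfully on $R_{z_0}$.
\end{theorem}

\begin{proof}
Let $g\in P$ fix $u$. Let $\sigma_0\in\widetilde M$ be the base point, and
put $\sigma_1=g\sigma_0$. The flat section $u$ has the same value at these
two points, so $\varphi<\pi/2$ at both.

Join them by a path. The function $\varphi$ is bounded above on it, by
semicontinuity. Apply Proposition \ref{P:phase} with
$\theta=k\pi/2,\dots,\pi,\pi/2$ in turn, starting from a large $k$. We
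find that $\sigma_0$ and $\sigma_1$ are joined in $\{\varphi<\pi\}$.

Since $\Phi_\tau$ is empty, each class over $\tau$ consists of one cell.
So the cells $c$ and $gc$ of $\sigma_0$ and $\sigma_1$ define open faces
of top dimension in one component of $\D$. On both faces
$$
F=\max_j\ell_x(\g_j).
$$
The simple affine roots satisfy $\sum_ja_j\ell_x(\g_j)=1$ with all
$a_j>0$. Hence $F$ has a strict minimum $t=1/\sum_ja_j$ at an interior
point of each face. These two points are isolated in $\{F\le t\}$, and by
Theorem \ref{T:sublevel} they are joined in this set. So they coincide,
and $gc=c$. As $c$ embeds in $M$, we conclude that $g=1$.
\end{proof}

\subsection{Nilpotent quotients}
For each basis vector $e$ of a root space choose one phase $\theta_e$ at
$z_0$, and write $s_{e,k}=s_{e,\theta_e+2\pi k}$ for $k\in\Z$. The empty
word and the one-letter words are always admissible. So for $g\in P$ we
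have
\begin{equation}\label{E:triangular}
g\,s_{e,k}=s_{e,k+n_e(g)}+(\text{terms of degree}\ge2),
\end{equation}
where $n_e(g)$ is a winding number. The action of $P$ commutes with the
shift $k\mapsto k+1$ of all variables.

\begin{theorem}\label{T:nilpotent}
For every simple Lie algebra $\fg$, the pure double affine braid group
$P=\pi_1(M)$ is residually torsion-free nilpotent.
\end{theorem}

\begin{proof}
Fix $d,m\ge1$. Consider Stokes data modulo $\epsilon^{d+1}$ of the form
$$
s_{e,k}=\sum_{j=1}^d\epsilon^j\sum_{a=0}^{jm}v_{e,j,a}\,k^a .
$$
This form is preserved by shifts of $k$, sums and products. By
\eqref{E:triangular} and the compatibility with the shift, it is preserved
by $P$. So $P$ acts on the polynomial ring in the variables $v_{e,j,a}$,
and it preserves the grading with $\deg v_{e,j,a}=j$. Moreover
$gv_{e,j,a}-v_{e,j,a}$ is a linear combination of the $v_{e,j,a'}$ with
$a'>a$ and of products of at least two variables.

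Give $v_{e,j,a}$ the weight $Nj^2-a$, where $N>md$. A product of at least
two variables with total degree $j$ has weight at most
$N(j^2-2)<Nj^2-jm$. Hence $g-1$ strictly lowers the weight. On the space
of polynomials of degree at most $d$ the weights lie between $0$ and
$Nd^2$. So $P$ preserves a finite flag in this complex vector space, and
it acts trivially on the successive quotients. Its image $P_{d,m}$ is
therefore torsion-free nilpotent.

Let $g\ne1$. By Theorem \ref{T:faithful}, some polynomial
$gs_{e,k}-s_{e,k}$ is nonzero. Let $d$ be its degree. Choose values of its
finitely many variables at which its component of degree $d$ does not
vanish. For each basis vector, interpolate these values by a polynomial in
$k$, and let $m$ bound the degrees of these polynomials. Multiplying by
$\epsilon$, we obtain Stokes data of the above form that are moved by $g$.
Thus $g$ has nontrivial image in $P_{d,m}$.
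\end{proof}

Let $J\subset\Z[B]$ be the ideal generated by the elements $g-1$ with
$g\in P$. An invariant of finite type is a linear functional on $\Z[B]$
that vanishes on a power of $J$. For braids on a surface this is the usual
notion of a Vassiliev invariant \cite{GP}.

\begin{corollary}
The group $P$ is bi-orderable. We have $\bigcap_dJ^d=0$, and invariants of
finite type with values in abelian groups separate the elements of $B$.
\end{corollary}

\begin{proof}
A residually torsion-free nilpotent group is bi-orderable, and the powers
of its augmentation ideal $I$ have zero intersection \cite{J}. Since $P$
is normal in $B$, we have $J^d=I^d\,\Z[B]$, and $\Z[B]$ is free over
$\Z[P]$.
\end{proof}

\begin{remark}
The group $P$ also acts on the Stokes data of period $N$, defined by
$s_{e,k+N}=s_{e,k}$. By Theorem \ref{T:faithful}, each $g\ne1$ acts
nontrivially on them for all large $N$. The data of period one are the
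stability data of \cite{KS}. In finite type they give the classical limit
of Lusztig's braid action on the quantum group \cite{Bo}. So period one is
the case that should correspond to the quantum toroidal algebra of
\cite{FJW2}. Our argument needs a highest phase, and it does not decide
that case. We also leave open whether the whole group $B$ is residually
finite.
\end{remark}

\end{document}
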